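\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of stability for the functional
Blaschke-Santal\'o inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two stability theorems of Barthe,
B\"or\"oczky and Fradelizi for the functional Blaschke-Santal\'o
inequalities. It uses no earlier stability result, and its exponents
do not depend on the dimension.
\end{abstract}

\section{Introduction}

Background on convex bodies and log-concave functions can be found in
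\cite{Sch} and \cite{BGVV}. We work in $\R^n$, $n\geq 1$, with scalar
product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$, unit ball $B^n$,
unit sphere $S^{n-1}$ and volume $V$. We put $t_+=\max\{t,0\}$. The polar of
a convex body $K$ with $0\in{\rm int}\,K$ is
$K^\circ=\{y:\langle x,y\rangle\leq 1\mbox{ for all }x\in K\}$. When the
centroid of $K$ is the origin, the inequality of W.~Blaschke and
L.A.~Santal\'o (see \cite{San,MeP}) reads
\begin{equation}
\label{BS}
V(K)V(K^\circ)\leq V(B^n)^2.
\end{equation}

For functions, the role of polarity is played by the Legendre transform
$$
{\cal L}_z\varphi(y)=\sup_{x\in\R^n}\{\langle x-z,y-z\rangle-\varphi(x)\}.
$$
The corresponding forms of (\ref{BS}) are due to K.M.~Ball \cite{Bal},
S.~Artstein-Avidan, B.~Klartag and V.D.~Milman \cite{AKM}, M.~Fradelizi and
M.~Meyer \cite{FrM}, and J.~Lehec \cite{Leh}. Their extremizers are
quadratic, and F.~Barthe, K.J.~B\"or\"oczky and M.~Fradelizi \cite{BBF}
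showed that almost extremal functions are almost quadratic. We prove their
theorem in the following stronger form, where $\varrho(+\infty)=0$.

\begin{theo}
\label{Legendre}
Let $\varrho:\R\to\R_+$ be log-concave and strictly decreasing. There are
$\varepsilon_0>0$ and radii $R(\varepsilon)$, depending only on $n$ and
$\varrho$, with $\lim_{\varepsilon\to0}R(\varepsilon)=+\infty$ and with the
following property. Let $\varepsilon\in(0,\varepsilon_0)$, let
$\varphi:\R^n\to\R$ be measurable with $\int\varrho(\varphi)<+\infty$, and
suppose that for all $z\in\R^n$,
\begin{equation}
\label{hyp}
\int_{\R^n}\varrho(\varphi)\int_{\R^n}\varrho({\cal L}_z\varphi)>
(1-\varepsilon)\left(\int_{\R^n}\varrho(|x|^2/2)\,dx\right)^2.
\end{equation}
Then there are $z\in\R^n$, $c\in\R$, a positive definite matrix $T$ and a
set $\Psi\subset R(\varepsilon)B^n$ with $V(\Psi)\leq\sqrt{\varepsilon}$
such that
$$
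\int_{R(\varepsilon)B^n\setminus\Psi}
\left|\frac{|x|^2}2+c-\varphi(Tx+z)\right|dx<\varepsilon^{\frac1{49}}.
$$
If $\varphi$ is convex, then one can take $\Psi=\emptyset$.
\end{theo}

\begin{remark}
{\rm In \cite{BBF} the error is $\eta\varepsilon^{1/(129n^2)}$, and the
exceptional set satisfies $V(\Psi\cap RB^n)\leq\eta\sqrt\varepsilon R^n$ for
$R_0\leq R\leq R(\varepsilon)$. Both bounds follow from
Theorem~\ref{Legendre} with $\eta=R_0=1$. The finiteness of
$\int\varrho(\varphi)$ is explicit in \cite{FrM} and tacit in \cite{BBF}.
Without it, the left side of (\ref{hyp}) may be infinite for every $z$, as
it is for $\varphi(x)=e^x$ on $\R$.}
\end{remark}

Theorem~\ref{Legendre} comes from a statement about pairs of functions. For
a log-concave $f:\R^n\to\R_+$ with finite positive integral, let
$$
K_{f,z}=\left\{x\in\R^n:\int_0^\infty r^{n-1}f(z+rx)\,dr\geq1\right\}.
$$
By a theorem of Ball \cite{Bal88} (see also \cite[Section~2.5]{BGVV}), this
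is a convex body if $f$ is positive near $z$. Fradelizi and Meyer
\cite[Section~4]{FrM} proved that for some $z$ the centroid of $K_{f,z}$ is
the origin. They also showed that for such a $z$, the condition
\begin{equation}
\label{dual}
f(x)g(y)\leq\varrho^2(\langle x-z,y-z\rangle)
\quad\mbox{whenever }\langle x-z,y-z\rangle>0
\end{equation}
on non-negative measurable functions $g$ and $\varrho$ implies
\begin{equation}
\label{FM}
\int_{\R^n}f\int_{\R^n}g\leq\left(\int_{\R^n}\varrho(|x|^2)\,dx\right)^2.
\end{equation}

\begin{theo}
\label{pairs}
Let $\varrho:\R_+\to\R_+$ and $f,g:\R^n\to\R_+$ be log-concave with finite
positive integrals, and let $\varrho$ be non-increasing. Suppose that
$K_{f,z}$ has centroid $0$, that (\ref{dual}) holds, and that for some
$\varepsilon\in(0,1)$,
$$
\int_{\R^n}f\int_{\R^n}g\geq
(1-\varepsilon)\left(\int_{\R^n}\varrho(|x|^2)\,dx\right)^2.
$$
Then for some $\xi>0$ and some positive definite matrix $T$, both
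$$
\int_{\R^n}\left|\varrho(|x|^2)-\xi f(Tx+z)\right|dx
\quad\mbox{and}\quad
\int_{\R^n}\left|\varrho(|x|^2)-\xi^{-1}g(T^{-1}x+z)\right|dx
$$
are less than
$\gamma\varepsilon^{1/16}\int_0^\infty r^{n-1}\varrho(r^2)\,dr$, where
$\gamma$ depends only on $n$.
\end{theo}

Applied with $\varepsilon/(1+\varepsilon)$ in place of $\varepsilon$, this
contains the second theorem of \cite{BBF}, whose exponent is $1/(32n^2)$.
The authors of \cite{BBF} expected that both of their exponents could be
replaced by absolute constants.

As in \cite{FrM} and \cite{BBF}, we pass to the body $K_{f,z}$ and then argue
along rays. At this point \cite{BBF} relies on two theorems of Ball and
B\"or\"oczky \cite{BB2}, which build on \cite{Bor} and \cite{BB1}: the
stability of (\ref{BS}), and that of the Pr\'ekopa-Leindler inequality on
the line. Optimal stability in (\ref{BS}) was recently obtained by
B\"or\"oczky, K.~Patsalos and C.~Saroglou \cite{BPS} for symmetric bodies,
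but $K_{f,z}$ need not be symmetric.

Our main simplification is the observation that (\ref{BS}) implies its own
stability, with no symmetry assumption. Applied to projective images of an
almost extremal body $K$, it bounds the second moments of $K$ and $K^\circ$,
and among sets of given volume the ball has the least second moment.
Section~\ref{tools} contains this argument and a direct proof of the
one-dimensional estimate. The passage from Theorem~\ref{pairs} to
Theorem~\ref{Legendre}, the longest part of \cite{BBF}, is then reduced to
separating a point from a level set and applying the Poincar\'e inequality.

Constants implied by $O(\cdot)$ depend only on $n$ in Sections~\ref{tools}
and~\ref{secpairs}, and only on $n$ and $\varrho$ afterwards.

\section{Stability for convex bodies and on the half-line}
\label{tools}

We call a convex body $K$ {\it normalized} if a uniformly distributed random
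point $X$ of $K$ satisfies
$$
\E X=0\quad\mbox{and}\quad
(n+2)\,\E\langle a,X\rangle^2=|a|^2\quad\mbox{for all }a\in\R^n.
$$
The ball $B^n$ is normalized, and every convex body with centroid $0$ has a
normalized image under a positive definite matrix. By the standard bounds of
R.~Kannan, L.~Lov\'asz and M.~Simonovits \cite[Theorem~4.1]{KLS}, a
normalized body satisfies $n^{-1/2}B^n\subset K\subset n^{1/2}B^n$, that is,
\begin{equation}
\label{bounded}
K\cup K^\circ\subset\sqrt n\,B^n.
\end{equation}

The first half of the next proof makes quantitative a computation of Klartag
\cite[Proposition~3.3]{Kla} (see also \cite{BST}), who showed that
$(n+2)^2\,{\rm Cov}(K^\circ)\leq{\rm Cov}(K)^{-1}$ at a local maximum of the
volume product. The idea of approaching (\ref{BS}) through second moments
goes back to Ball \cite{Bal}, and is used for stability in \cite{BPS}.

\begin{prop}
\label{bodies}
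If $K$ is normalized and $V(K)V(K^\circ)\geq(1-\varepsilon)V(B^n)^2$ for some
$\varepsilon\in(0,1)$, then
$$
V(K\Delta B^n)+V(K^\circ\Delta B^n)=O(\varepsilon^{1/4}).
$$
\end{prop}

\proof By (\ref{bounded}) we may take $\varepsilon$ small in terms of $n$. Let
$X$ and $Y$ be uniform in $K$ and $K^\circ$. If $0$ and $a$ are interior points
of a convex body $M$, then $x\mapsto x/(1-\langle a,x\rangle)$ maps $M^\circ$
onto $(M-a)^\circ$, with Jacobian $(1-\langle a,x\rangle)^{-n-1}$. Hence for
small $a$, the body $K_a=(K^\circ-a)^\circ$ has volume
$V(K)\,\E(1-\langle a,X\rangle)^{-n-1}$ and centroid
$$
b(a)=\frac{\E\left[X(1-\langle a,X\rangle)^{-n-2}\right]}
{\E(1-\langle a,X\rangle)^{-n-1}}=a+O(|a|^2).
$$
The same substitution for $M=K_a$, whose polar is $K^\circ-a$, gives
\begin{align*}
P(a)&:=\frac{V(K_a)\,V((K_a-b(a))^\circ)}{V(K)V(K^\circ)}\\
&\phantom{:}=\E(1-\langle a,X\rangle)^{-n-1}\cdot
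\E(1-\langle b(a),Y-a\rangle)^{-n-1}.
\end{align*}
We have $P(0)=1$, and $P(a)\leq1+2\varepsilon$ by (\ref{BS}). By
(\ref{bounded}), the derivatives of $b$ and $P$ up to order four are $O(1)$ on
a ball about $0$ whose radius depends only on $n$. Expanding the two factors,
we find
$$
P(a)=1+(n+1)\langle b(a),\E Y\rangle+\tfrac{n+1}2\,Q(a)+O(|a|^3),
$$
where $Q(a)=(n+2)\,\E\langle a,Y\rangle^2-|a|^2$. Taking $a$ of length
$\sqrt\varepsilon$ in the direction of $\E Y$ shows that
$|\E Y|=O(\sqrt\varepsilon)$. In Taylor's formula for $P(a)+P(-a)$ the terms of
order one and three cancel, so
$$
4\varepsilon\geq P(a)+P(-a)-2
=(n+1)Q(a)+O\left(\sqrt\varepsilon\,|a|^2+|a|^4\right).
$$
Take $a=\varepsilon^{1/4}e_i$ and sum over the standard basis
$e_1,\ldots,e_n$. We obtain
\begin{equation}
\label{moments}
\E|Y|^2\leq\frac n{n+2}+O(\sqrt\varepsilon),
\quad\mbox{while}\quad\E|X|^2=\frac n{n+2}.
\end{equation}

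For any convex body $M$, put
$$
W(M)=\int_{M\Delta B^n}\left||x|^2-1\right|dx
=\int_M(|x|^2-1)\,dx+\frac{2V(B^n)}{n+2}.
$$
Since $V(K)+V(K^\circ)\geq2\sqrt{1-\varepsilon}\,V(B^n)$, it follows from
(\ref{moments}) that
$$
W(K)+W(K^\circ)\leq\frac2{n+2}\big(2V(B^n)-V(K)-V(K^\circ)\big)
+O(\sqrt\varepsilon)\leq O(\sqrt\varepsilon).
$$
This proves the claim, because $||x|^2-1|\geq\varepsilon^{1/4}$ outside a shell
of volume $O(\varepsilon^{1/4})$.
\proofbox

For functions on $(0,\infty)$ and $\lambda>0$ we write
$$
\|u\|=\int_0^\infty|u(r)|\,r^{n-1}dr
\quad\mbox{and}\quad h_\lambda(r)=\lambda^nh(\lambda r),
$$
so that $\|h_\lambda\|=\|h\|$. The next lemma is the multiplicative
Pr\'ekopa-Leindler inequality with an error term. Estimates of this order are
due to A.~Figalli and J.P.G.~Ramos \cite{FiR}, and in all dimensions to
Figalli, P.~van Hintum and M.~Tiba \cite{FHT}. Like \cite{BB1} and \cite{FiR},
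we start from the classical proof by monotone transport.

\begin{lemma}
\label{line}
Let $u,v,h:(0,\infty)\to\R_+$ be log-concave with finite positive norms, let $h$
be non-increasing, and let $u(r)v(s)\leq h(\sqrt{rs})^2$ for all $r,s>0$. Then
$\|u\|\,\|v\|\leq\|h\|^2$. If $\|h\|=1$ and $\delta=\sqrt{1-\|u\|\,\|v\|}$, then
for some $\lambda>0$,
$$
\left\|\frac u{\|u\|}-h_\lambda\right\|\leq6\delta
\quad\mbox{and}\quad
\left\|\frac v{\|v\|}-h_{1/\lambda}\right\|\leq6\delta.
$$
\end{lemma}

\proof By homogeneity let $\|h\|=1$, and put $c=\sqrt{\|u\|\,\|v\|}$. The
functions
$$
F(s)=\frac{e^{ns}u(e^s)}{\|u\|},\qquad G(s)=\frac{e^{ns}v(e^s)}{\|v\|},\qquad
H(s)=e^{ns}h(e^s)
$$
are probability densities on $\R$, and $H$ is log-concave. Each is supported on
an interval, inside which it is positive and continuous. So the inverse
distribution functions $x,y:(0,1)\to\R$ of $F$ and $G$ satisfy $x'=1/F(x)$ and
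$y'=1/G(y)$. Set $m=(x+y)/2$, $D=(x-y)/2$ and $w=H(m)$. The hypothesis gives
$c^2\leq w^2x'y'=(wm')^2-(wD')^2$, whence
$$
1\geq\int_0^1wm'\geq\int_0^1\sqrt{c^2+(wD')^2}
\geq\sqrt{c^2+\Big(\int_0^1w|D'|\Big)^2}.
$$
Thus $c\leq1$ and $\int_0^1w|D'|\leq\delta$.

For $t>0$, the set $J_t=\{w>t\}$ is an interval on which $D$ has variation at
most $\delta/t$. The closures of the non-empty sets $D(J_t)$ are compact and
nested, so they have a common point $a$. Since $x-a=m+(D-a)$, the interval
$x(J_t)-a$ arises from the bounded interval $m(J_t)\subset\{H>t\}$ by moving its
two endpoints a total distance of at most $\int_{J_t}|D'|$. Therefore, with $V$
denoting length,
\begin{align*}
\int_0^1\big(w-H(x-a)\big)_+\,x'
&=\int_0^\infty V\big((x(J_t)-a)\setminus\{H>t\}\big)\,dt\\
&\leq\int_0^\infty\Big(\int_{J_t}|D'|\Big)dt=\int_0^1w|D'|\leq\delta.
\end{align*}
As $c\leq wm'\leq wx'+w|D'|$, the substitution $s=x(p)$ now gives
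$$
\int_\R\big(cF(s)-H(s-a)\big)_+\,ds=\int_0^1\big(c-H(x-a)\,x'\big)_+
\leq2\delta.
$$
Both $F$ and $H$ have integral one, so
$\int_\R|F(s)-H(s-a)|\,ds\leq2(2\delta+1-c)\leq6\delta$. This is the first
estimate, with $\lambda=e^{-a}$. The second follows on replacing $F,x,D,a$ by
$G,y,-D,-a$.
\proofbox

\section{Proof of Theorem~\ref{pairs}}
\label{secpairs}

Translate so that $z=0$, and put $h(r)=\varrho(r^2)$. This function is
log-concave and non-increasing. The statement is unaffected if $f,g,h$ are
multiplied by a common constant or dilated by a common factor, so we assume
that $h(0)=\|h\|=1$.

Let $K=K_{f,0}$ and $L=K_{g,0}$. The function $f$ is positive near $0$, since
otherwise $K$ would lie on one side of a hyperplane through its centroid. Thus
$K$ is a convex body. Passing to $f\circ T$ and $g\circ T^{-1}$ for a positive
definite $T$, we assume that $K$ is normalized.

\medskip
\noindent{\it Step 1: on each ray, $f$ and $g$ are close to dilates of $h$.}
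For $\theta\in S^{n-1}$, let $f_\theta(r)=f(r\theta)$ and
$g_\theta(r)=g(r\theta)$. The radial functions of $K$ and $L$ are
$\|f_\theta\|^{1/n}$ and $\|g_\theta\|^{1/n}$; hence $\int f=nV(K)$ and
$\int g=nV(L)$, while $\int h(|x|)\,dx=nV(B^n)$. If
$\langle\theta,\theta'\rangle>0$, then (\ref{dual}) says that
$f_\theta(r)g_{\theta'}(s)\leq h(\sqrt{rs\langle\theta,\theta'\rangle})^2$.
Applying Lemma~\ref{line} to the $p$-th power of this inequality, we get
\begin{equation}
\label{powers}
\|f_\theta^p\|\,\|g_{\theta'}^p\|\leq
\langle\theta,\theta'\rangle^{-n}\|h^p\|^2\quad\mbox{for }p=1,2.
\end{equation}
The case $p=1$ means that $L\subset K^\circ$. By the hypothesis and (\ref{BS}),
$$
V(K)V(K^\circ)\geq V(K)V(L)\geq(1-\varepsilon)V(B^n)^2
\geq(1-\varepsilon)V(K)V(K^\circ).
$$
So $V(K^\circ\setminus L)=O(\varepsilon)$, and Proposition~\ref{bodies} applies
to $K$. Define $\delta(\theta)\geq0$ by
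$\delta(\theta)^2=\big|\|f_\theta\|-1\big|+\big|\|g_\theta\|-1\big|$. Then
$\int_{S^{n-1}}\delta^2=nV(K\Delta B^n)+nV(L\Delta B^n)=O(\varepsilon^{1/4})$,
and therefore
\begin{equation}
\label{mean}
\int_{S^{n-1}}\delta(\theta)\,d\theta=O(\varepsilon^{1/8}).
\end{equation}
The norms $\|f_\theta\|$ and $\|g_\theta\|$ are $O(1)$ by (\ref{bounded}), so
Lemma~\ref{line} provides $\lambda(\theta)>0$ such that
\begin{equation}
\label{ray}
\|f_\theta-h_{\lambda(\theta)}\|+\|g_\theta-h_{1/\lambda(\theta)}\|
=O(\delta(\theta)).
\end{equation}
(If $\|g_\theta\|=0$, then $\delta(\theta)\geq1$, and we take
$\lambda(\theta)=1$.)

\medskip
\noindent{\it Step 2: one dilation serves for all rays.}
It remains to find a single $\mu>0$ with
\begin{equation}
\label{goal}
\int_{S^{n-1}}\big(\|f_\theta-h_\mu\|+\|g_\theta-h_{1/\mu}\|\big)\,d\theta
=O(\varepsilon^{1/16}),
\end{equation}
since in polar coordinates this is the assertion for $T=\mu^{-1}{\rm Id}$ and
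$\xi=\mu^{-n}$. Note that if $\lambda\geq\lambda'$, then
$h_{\lambda'}\geq(\lambda'/\lambda)^nh_\lambda$, and so
\begin{equation}
\label{dilates}
\|h_{1/\lambda}-h_{1/\lambda'}\|=\|h_\lambda-h_{\lambda'}\|
=2\|(h_\lambda-h_{\lambda'})_+\|\leq2\big(1-(\lambda'/\lambda)^n\big).
\end{equation}

Let $n\geq2$. Consider two directions with
$\lambda=\lambda(\theta)\geq\lambda'=\lambda(\theta')$. We have
$f_\theta^2\geq(h_\lambda)^2-2\lambda^n|f_\theta-h_\lambda|$ because
$h_\lambda\leq\lambda^n$, and $\|h^2\|\geq2^{-n}$ because $h(r)^2\geq h(2r)$.
Hence (\ref{ray}) gives
$$
\|f_\theta^2\|\geq\lambda^n\|h^2\|\big(1-O(\delta(\theta))\big)_+,
\quad\mbox{and likewise}\quad
\|g_{\theta'}^2\|\geq(\lambda')^{-n}\|h^2\|\big(1-O(\delta(\theta'))\big)_+.
$$
Insert these bounds into (\ref{powers}) with $p=2$, and use (\ref{dilates}) and
$\langle\theta,\theta'\rangle=1-|\theta-\theta'|^2/2$. The result is
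\begin{equation}
\label{neighbours}
\|h_{\lambda(\theta)}-h_{\lambda(\theta')}\|
=O\big(\delta(\theta)+\delta(\theta')+|\theta-\theta'|^2\big).
\end{equation}
This estimate is symmetric in $\theta$ and $\theta'$, and it is trivial when
$\langle\theta,\theta'\rangle\leq0$, so it holds for all pairs.

We exploit the square in (\ref{neighbours}) by subdivision, a device applied to
segments in \cite[Section~4]{BBF}. Let $\theta,\theta'$ be independent and
uniform on $S^{n-1}$, and let $\theta=\theta_0,\theta_1,\ldots,\theta_k=\theta'$
cut the shortest arc between them into $k=\lceil\varepsilon^{-1/16}\rceil$ equal
parts. By (\ref{ray}), (\ref{dilates}), (\ref{neighbours}) and the triangle
inequality,
$$
\|f_\theta-h_{\lambda(\theta')}\|+\|g_\theta-h_{1/\lambda(\theta')}\|
=O\Big(\frac1k+\sum_{i=0}^k\delta(\theta_i)\Big).
$$
Each $\theta_i$ is uniform by rotation invariance, so by (\ref{mean}) the right
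side has expectation $O(1/k+k\varepsilon^{1/8})=O(\varepsilon^{1/16})$. For some
fixed $\theta'$ its mean over $\theta$ obeys the same bound, and (\ref{goal})
holds with $\mu=\lambda(\theta')$.

Finally let $n=1$. Then $K=[-1,1]$, and after a reflection
$\lambda=\lambda(1)\geq\lambda'=\lambda(-1)$. Put $t=\varepsilon^{1/16}$, so that
$\delta(\pm1)=O(t^2)$. By (\ref{ray}) and (\ref{dilates}) it suffices to show
that $1-\lambda'/\lambda=O(t)$, and for this we may take $t$ small. The functions
$\Phi(s)=\int_{-\infty}^sf$ and $s\mapsto\int_s^\infty h$ are log-concave by
Pr\'ekopa's theorem \cite{Pre}. The latter has value $1$ and slope $-1$ at $0$,
so $\int_0^th\geq1-e^{-t}$. Together with (\ref{ray}) and $h\leq1$, this yields
$$
1=\Phi(0)^2\geq\Phi(t/\lambda)\,\Phi(-t/\lambda)
\geq\big(1+t-O(t^2)\big)\big(1-t\lambda'/\lambda-O(t^2)\big).
$$
Thus $1-\lambda'/\lambda=O(t)$, and Theorem~\ref{pairs} is proved.
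\proofbox

\section{Proof of Theorem~\ref{Legendre} for convex $\varphi$}
\label{secconvex}

The function $-\log\varrho$ is finite, convex and strictly increasing, so its
right derivative $\kappa$ at $0$ is positive, and
\begin{equation}
\label{decay}
\varrho(t)\leq\varrho(0)e^{-\kappa t}\quad(t\in\R),\qquad
\varrho(t+s)\leq e^{-\kappa s}\varrho(t)\quad(s,t\geq0).
\end{equation}
From now on $\varepsilon$ is small in terms of $n$ and $\varrho$. Put
$\tau=\varepsilon^{1/48}$, and define $R=R(\varepsilon)>0$ by
$\varrho((R+2)^2/2)=2\tau$. Then $R\to+\infty$ as $\varepsilon\to0$, and
$R=O(\sqrt{|\log\varepsilon|})$ by (\ref{decay}).

Condition (\ref{hyp}) is invariant under translations of $\varphi$, so by the
result of Fradelizi and Meyer we may assume that $K_{\varrho(\varphi),0}$ has
centroid $0$. Let $\psi={\cal L}_0\varphi$. Testing the supremum at the points
$\pm e_i$ shows that $\psi(y)-\max_i|y_i|$ is bounded below, so $\varrho(\psi)$
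is integrable. As $\varphi(x)+\psi(y)\geq\langle x,y\rangle$, we have
\begin{equation}
\label{Young}
\varrho(\varphi(x))\,\varrho(\psi(y))\leq
\varrho^2\Big(\frac{\varphi(x)+\psi(y)}2\Big)\leq
\varrho^2\Big(\frac{\langle x,y\rangle}2\Big).
\end{equation}
We apply Theorem~\ref{pairs} with the weight $t\mapsto\varrho(t/2)$, and replace
$\varphi$ by $\varphi\circ T$, which replaces $\psi$ by $\psi\circ T^{-1}$. The
functions $f=\xi\varrho(\varphi)$, $g=\xi^{-1}\varrho(\psi)$ and
$h(x)=\varrho(|x|^2/2)$ then satisfy
\begin{equation}
\label{close}
\int_{\R^n}\big(|f-h|+|g-h|\big)=O(\tau^3).
\end{equation}
It follows that
\begin{equation}
\label{lower}
f\geq\tau\quad\mbox{and}\quad g\geq\tau\quad\mbox{on }(R+1)B^n.
\end{equation}
Indeed, if a point $x\in(R+1)B^n$ lies outside the convex set $\{f\geq\tau\}$,
then so does an open half of the ball $x+B^n$. Since $h\geq2\tau$ on this ball,
$\int|f-h|\geq\tau V(B^n)/2$, contrary to (\ref{close}). The same argument
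applies to $g$.

As in \cite{BBF}, consider the gap $\Gamma(x)=\varphi(x)+\psi(x)-|x|^2\geq0$. By
(\ref{Young}) and (\ref{decay}), $fg\leq e^{-\kappa\Gamma}h^2$. Hence
(\ref{lower}) gives, on $(R+1)B^n$,
$$
\kappa\Gamma\leq\log\frac hf+\log\frac hg\leq\frac{|f-h|+|g-h|}\tau,
$$
and so $\int_{(R+1)B^n}\Gamma=O(\tau^2)$.

The convex function $\varphi$ is locally Lipschitz. At a point $x$ where it is
differentiable, add the inequalities
$$
\varphi(x+v)\geq\varphi(x)+\langle\nabla\varphi(x),v\rangle
\quad\mbox{and}\quad
\psi(x+v)\geq\langle x,x+v\rangle-\varphi(x)
$$
to obtain
$$
\langle\nabla\varphi(x)-x,v\rangle\leq\Gamma(x+v)+|v|^2.
$$
Taking $v=\pm\tau e_i$ and integrating, we get
$\int_{RB^n}|\nabla\varphi(x)-x|\,dx=O(\tau R^n)$. Let $c$ be the mean of
$\varphi(x)-|x|^2/2$ over $RB^n$. The $L_1$ Poincar\'e inequality on this ball,
whose constant is $O(R)$, yields
\begin{equation}
\label{final}
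\int_{RB^n}\left|\frac{|x|^2}2+c-\varphi(x)\right|dx=O(\tau R^{n+1}).
\end{equation}
For small $\varepsilon$ this is less than $\varepsilon^{1/49}$.
\proofbox

\section{Proof of Theorem~\ref{Legendre} for measurable $\varphi$}

We keep $\kappa$, $\tau$ and $R$. Following \cite{BBF}, we pass to the convex
envelope $\varphi_*={\cal L}_0\psi\leq\varphi$, where $\psi={\cal L}_0\varphi$,
and modify $\varrho$ on the negative axis. Note that
$$
{\cal L}_z\varphi_*(z+y)={\cal L}_z\varphi(z+y)=\psi(y)-\langle z,y\rangle,
$$
and that $\varrho(\psi)$ is integrable for the same reason as before.

The convex function $\psi$ is finite near $0$. Otherwise $\{\psi<+\infty\}$ lies
in a half-space $\{y:\langle u,y\rangle\leq0\}$ with $u\neq0$, and
$\int\varrho({\cal L}_{tu}\varphi)\to0$ as $t\to+\infty$ by dominated
convergence, contradicting (\ref{hyp}). So $\psi\leq b$ on $aB^n$ for some
$a,b>0$, and $\varphi_*(x)\geq a|x|-b$.

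Now redefine $\varrho(t)$ to be $\varrho(0)e^{-\kappa t}$ for $t<0$. The new
weight is log-concave, strictly decreasing and not smaller than the old one, and
the right side of (\ref{hyp}) is unchanged. Thus (\ref{hyp}) still holds for
$\varphi$, and hence for $\varphi_*$. Moreover $\varrho(\varphi_*)$ is
integrable, and the second inequality of (\ref{decay}) now holds for all
$t\in\R$ and $s\geq0$.

Apply Section~\ref{secconvex} to $\varphi_*$, making the same affine change of
variable in $\varphi$. Then (\ref{final}) holds for $\varphi_*$, and
$f=\xi\varrho(\varphi_*)$ satisfies (\ref{close}) and (\ref{lower}). Comparing
(\ref{hyp}) for $\varphi$ at $z=0$ with (\ref{FM}) for $\varrho(\varphi_*)$,
$\varrho(\psi)$ and the weight $\varrho(t/2)$, we see that
$\int\varrho(\varphi)\geq(1-\varepsilon)\int\varrho(\varphi_*)$. Let
$$
\Psi=\{x\in RB^n:\varphi(x)>\varphi_*(x)+\tau\}.
$$
On $\Psi$ we have $f\geq\tau$ and $\xi\varrho(\varphi)\leq e^{-\kappa\tau}f$,
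while $\xi\varrho(\varphi)\leq f$ everywhere. Therefore
$$
\tau(1-e^{-\kappa\tau})V(\Psi)\leq\int_{\R^n}\big(f-\xi\varrho(\varphi)\big)
\leq\varepsilon\int_{\R^n}f=O(\varepsilon),
$$
and $V(\Psi)=O(\varepsilon/\tau^2)$, which is at most $\sqrt\varepsilon$ for
small $\varepsilon$. On $RB^n\setminus\Psi$ we have
$0\leq\varphi-\varphi_*\leq\tau$, so (\ref{final}) for $\varphi_*$ gives
$$
\int_{RB^n\setminus\Psi}\left|\frac{|x|^2}2+c-\varphi(x)\right|dx
=O(\tau R^{n+1}).
$$
This is again less than $\varepsilon^{1/49}$ for small $\varepsilon$.
\proofbox

\end{document}
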